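\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\vek}[1]{\mathbf{#1}}
\newcommand{\Reals}{\mathbb{R}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{A Short Proof of the Combinatorial Characterization of Assur Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Servatius, Shai and Whiteley characterized the Assur graphs of planar kinematics in four equivalent ways: by minimality, by rigidity circuits, and by the motions that appear when a vertex or an edge is deleted. We give a short proof of their theorem from linear algebra and one differentiation. It uses no induction, no tree packing and no result of rigidity theory, not even Laman's theorem, which comes out as a by-product.
\end{abstract}

\section{Introduction}

Engineers analyze a planar linkage by cutting it into minimal pieces of zero mobility, following a method of Assur~\cite{Assur}. Servatius, Shai and Whiteley~\cite{SSW} made these pieces precise as the minimal pinned isostatic graphs. Their main result, Theorem~\ref{Main} below, says that these are the graphs which become rigidity circuits when the pins are identified, and also those in which the loss of any one bar, or any one joint, sets every inner joint in motion.

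The proof in~\cite{SSW} is brief, but it rests on substantial support. To pass from counts to circuits it needs the theorem of Pollaczek-Geiringer~\cite{PG} and Laman~\cite{Laman}. That theorem is usually proved by Henneberg induction or through decompositions into trees; see \cite{LY,Tay} and the two proofs in the survey~\cite{CJJT}. A pinned version of it is obtained in~\cite{SSW} by a further Henneberg induction. To pass from counts to motions, the proof uses the fact that the joints left at rest span a pinned isostatic subgraph. This fact is not formal: Shai, Sljoka and Whiteley~\cite{SSjW}, who extend the theory to all dimensions, show that the resulting implication fails in 3-space. A similar step is used in the torus analogue of Ortiz, Stanifer and Mao~\cite{OSM}.

Our purpose is to replace all of this by two observations.
\begin{itemize}
\item In any motion of a generic circuit, multiplying the stress on each bar by the angular velocity of that bar gives another stress. A circuit has only one stress up to scale, so all its bars turn together.
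\item When all pins are placed at one point, the rotation about that point moves every inner joint. For an Assur graph with a bar deleted, this motion survives the separation of the pins.
\end{itemize}

The ingredients have a history. Stresses are written as vectors of minors by White and Whiteley~\cite{WW}. Equation~(\ref{Key}) below is the first-order form of Connelly's theorem that a stress of a generic framework is a stress of every framework with the same bar lengths~\cite{Connelly}; see also~\cite{GHT}. Turning velocities through a right angle is the classical device of parallel redrawing~\cite{Whiteley}. Identifying the pins is the idea of~\cite{SSW}, and a global rotation serves as a motion of all vertices in the discussion of disk packings in~\cite{OSM}. We have not seen these ingredients combined as in the two observations above.

We fix the vocabulary and prove the first observation in \S2. The theorem is proved in \S3.1, and \S3.2 recovers the familiar counts.

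\section{Preliminaries}

\subsection{Frameworks and the rigidity matrix}

A {\em pinned graph} $G=(I,P;E)$ has {\em inner} vertices $I$ and {\em pins} $P$. Each edge joins two different vertices, at least one of them inner. Parallel edges are allowed, and an unpinned graph is the case $P=\emptyset$. For $F\subseteq E$, let $V(F)$ be the set of vertices covered by $F$, and put $I(F)=V(F)\cap I$.

A {\em configuration} $\vek{p}$ places each vertex $i$ at a point $\vek{p}_i\in\Reals^2$. A {\em velocity} $\vek{u}$ gives each vertex a vector $\vek{u}_i\in\Reals^2$, with $\vek{u}_i=0$ at the pins. The {\em rigidity matrix} $R_F(\vek{p})$ is the $|F|\times 2|I|$ matrix of the linear map
\[
\vek{u}\longmapsto\big((\vek{p}_i-\vek{p}_j)\cdot(\vek{u}_i-\vek{u}_j)\big)_{ij\in F}.
\]
Its entries are linear in $\vek{p}$. A (first-order) {\em motion} of $F$ is a velocity in its kernel. A {\em stress} of $F$ is a row vector $\omega$ with $\omega R_F(\vek{p})=0$, that is,
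\[
\sum_{ij\in F}\omega_{ij}(\vek{p}_i-\vek{p}_j)=0\quad\text{at each inner vertex } i,
\]
the sum being over the edges at $i$.

The positions of the pins are prescribed constants, so the minors of $R_E$ are polynomials in the coordinates of the inner vertices. As in~\cite{SSW}, we call $\vek{p}$ {\em generic} if the only minors vanishing at $\vek{p}$ are those that vanish identically. Generic positions of the inner vertices are dense, and in each of them the two ends of every edge are distinct.

Write $(a,b)^\perp=(-b,a)$. The {\em trivial motions} are the assignments $i\mapsto\lambda\vek{p}_i^\perp+\vek{c}$, with $\lambda\in\Reals$ and $\vek{c}\in\Reals^2$. On two or more distinct points they form a space of dimension~$3$. This gives Maxwell's bound: in an unpinned graph, a nonempty edge set $F$ has rank at most $2|V(F)|-3$.

\subsection{Rigidity circuits}

An edge set is {\em independent} if its rows are independent at a generic configuration. A {\em circuit} is a minimal dependent set. The circuits of unpinned graphs are the {\em rigidity circuits}.

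\begin{lemma}\label{Rigid}
At a generic configuration, every motion of a circuit $C$ agrees on $V(C)$ with a trivial motion. In particular, a rigidity circuit has $2|V(C)|-2$ edges.
\end{lemma}

\begin{proof}
Let $\vek{p}$ be generic and write $R=R_C$. By minimality, the stresses of $C$ at $\vek{p}$ are the multiples of a single stress, which is nonzero on every edge. The restriction of a stress to a connected component is a stress, so $C$ is connected.

Choose $|C|-1$ columns of $R$ that are independent at $\vek{p}$, and let $\omega(\vek{x})$ be the vector of their signed maximal minors at the configuration $\vek{x}$. Then $\omega:=\omega(\vek{p})\neq0$. Each entry of $\omega(\vek{x})R(\vek{x})$ is a determinant formed from $|C|$ columns of $R(\vek{x})$. It vanishes at $\vek{p}$, hence identically. So for any velocity $\vek{q}$ we may differentiate $\omega(\vek{p}+t\vek{q})R(\vek{p}+t\vek{q})=0$ at $t=0$, obtaining
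\[
\omega'R(\vek{p})+\omega R(\vek{q})=0 .
\]
Multiply on the right by a motion $\vek{u}$ of $C$. The first term drops out, leaving $\sum_{ij\in C}\omega_{ij}(\vek{q}_i-\vek{q}_j)\cdot(\vek{u}_i-\vek{u}_j)=0$. Since $\vek{q}$ is arbitrary,
\begin{equation}\label{Key}
\sum_{ij\in C}\omega_{ij}(\vek{u}_i-\vek{u}_j)=0\quad\text{at each inner vertex } i.
\end{equation}

We are in the plane, so on each edge of $C$ we have $\vek{u}_i-\vek{u}_j=\lambda_{ij}(\vek{p}_i-\vek{p}_j)^\perp$ for some scalar $\lambda_{ij}$. Equation~(\ref{Key}), turned through a right angle, now says that $(\lambda_{ij}\omega_{ij})$ is a stress. It is therefore a multiple of $\omega$, and all the $\lambda_{ij}$ have a common value $\lambda$. As $C$ is connected, $\vek{u}_i-\lambda\vek{p}_i^\perp$ is constant on $V(C)$.

When there are no pins, this shows that the rank $|C|-1$ equals $2|V(C)|-3$.
\end{proof}

\subsection{Isostatic pinned frameworks}

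A pinned graph is {\em pinned isostatic} if $|E|=2|I|>0$ and $R_E$ is invertible at some configuration. Equivalently, $|E|=2|I|>0$ and the graph becomes generically rigid when its pins are made part of a rigid ground; to see this, subtract from any motion the trivial motion of the ground. As is tacit in~\cite{SSW}, we assume that no pin is isolated.

We prescribe for the pins {\em any} positions that occur in a configuration with $R_E$ invertible. The matrix is then invertible for all generic positions of the inner vertices. Every placement of the pins at pairwise distinct points qualifies, as we shall see in \S3.2.

Identifying all pins to one vertex $p^*$ gives an unpinned graph $G^*$ with edge set $E$. For the {\em dyad}, one inner vertex joined to two pins, $G^*$ is a double edge. For a triangle attached by three bars to three pins, $G^*$ is $K_4$. Both are rigidity circuits.

\section{Characterizations of Assur graphs}

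\subsection{The four conditions}

A {\em motion of all inner vertices} is a motion with $\vek{u}_i\ne0$ for every inner vertex~$i$.

\begin{theorem}[{\cite[Theorem 6]{SSW}}]\label{Main}
For a pinned isostatic graph $G=(I,P;E)$, with its inner vertices in generic position $\vek{p}$, the following are equivalent.
\begin{enumerate}
\item[(i)] $G$ is minimal: the edge set $E'$ induced by any proper subset $I'\cup P'$ of the vertices, with $I'\neq\emptyset$, satisfies $|E'|\le 2|I'|-1$.
\item[(ii)] $G^*$ is a rigidity circuit.
\item[(iii)] $G$ is a dyad, or for every vertex $w$ the pinned graph $G-w$ has a motion of all its inner vertices.
\item[(iv)] For every edge $e$, the pinned graph $G-e$ has a motion of all inner vertices.
\end{enumerate}
\end{theorem}

\begin{proof}
{\em (i) implies (ii).} The graph $G^*$ has $|I|+1$ vertices and $2|I|$ edges, one more than Maxwell's bound, so it contains a rigidity circuit $C$. If $C$ avoided $p^*$, its rows would be dependent in $R_E(\vek{p})$ too. Hence $p^*\in V(C)$, and Lemma~\ref{Rigid} gives $|C|=2|I(C)|$. By (i), $C$ covers every vertex of $G$. Thus $|C|=2|I|$ and $C=E$.

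\smallskip
{\em (ii) implies (iv).} The matrix $R_{E-e}(\vek{x})$ has $2|I|-1$ rows and $2|I|$ columns, so its signed maximal minors form a motion $\vek{u}(\vek{x})$ of $G-e$ at every configuration $\vek{x}$. We show that no coordinate of $\vek{u}(\vek{p})$ is zero. By genericity, it suffices to find one configuration with this property and with the pins in their prescribed positions.

Take a generic configuration of $G^*$ in which no two vertices share a coordinate, and translate $p^*$ to the origin. View it as a configuration $\vek{x}$ of $G$ with all pins at the origin. Then $R_{E-e}(\vek{x})$ is the rigidity matrix of $G^*-e$ without the two columns of $p^*$. These columns are combinations of the others, because translations are motions, so by (ii) the rank is $2|I|-1$. Hence $\vek{u}(\vek{x})$ is nonzero and spans the kernel. But the kernel contains the rotation $i\mapsto\vek{x}_i^\perp$, which has no zero coordinate on $I$. So $\vek{u}(\vek{x})$ has none either.

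By continuity this remains true when each pin $k$ is moved from the origin to $t\vek{p}_k$, for a small $t>0$. Now magnify the whole configuration by $1/t$. This multiplies $\vek{u}$ by a nonzero scalar and puts the pins in their prescribed positions.

\smallskip
{\em (iv) implies (iii).} Choose an edge $e$ at $w$, and restrict the motion of $G-e$ to $G-w$.

\smallskip
{\em (iii) implies (i).} A dyad satisfies (i). Suppose that $G$ is not a dyad and that a proper subset $I'\cup P'$, with $I'\ne\emptyset$, induces $|E'|\ge2|I'|$ edges. Their rows are independent and vanish outside the $2|I'|$ columns of $I'$, so every motion of $E'$ is zero on $I'$. Deleting a vertex outside $I'\cup P'$ leaves $E'$ intact, contrary to (iii).
\end{proof}

A graph satisfying these conditions is an {\em Assur graph}.

The theorem also holds if ``motion'' means a continuous movement preserving bar lengths. Indeed, the rows of $G-e$ are independent, so by the implicit function theorem $\vek{u}(\vek{p})$ is the initial velocity of such a movement. In the last step of the proof, the inverse function theorem shows that the bars of $E'$ hold $I'$ in place.

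\subsection{The counts}

Isostatic pinned graphs and rigidity circuits can also be described by counts, as they are in~\cite{SSW}. The proof above did not need these descriptions, but Lemma~\ref{Rigid} supplies them at once. Put $k(F)=3$, $1$ or $0$ according as $F$ covers no pin, one pin, or at least two pins.

\begin{corollary}\label{Counts}
Let the pins of a pinned graph be placed at arbitrary distinct points. Then $E$ is independent if and only if $|F|\le 2|I(F)|-k(F)$ for every nonempty $F\subseteq E$.
\end{corollary}

\begin{proof}
The trivial motions of $V(F)$ that vanish at its pins form a space of dimension $k(F)$. So $F$ has rank at most $2|I(F)|-k(F)$, and the counts are necessary. By Lemma~\ref{Rigid} a circuit attains this rank, so it has one edge more than the count allows.
\end{proof}

For $P=\emptyset$ this is Laman's theorem. For $|E|=2|I|$ the inequalities are the Pinned Framework Conditions of~\cite{SSW}. An invertible matrix stays invertible when coincident pins are slightly separated. Hence a graph is pinned isostatic exactly when it satisfies these conditions, and Theorem~\ref{Main} then applies to every placement of the pins at distinct points.

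Some restriction on coincident pins is necessary. Take two disjoint dyads, with both pins of the first at one point and both pins of the second at another. Both inner vertices can move, so (iv) holds while (i) fails. In particular, the requirement of two distinct pin locations in \cite[Theorem 4(iii)]{SSW} does not by itself make a placement isostatic.

\section{Concluding comments}

The proof shows where the plane is special. Equation~(\ref{Key}) holds in every dimension, but only in the plane is the relative velocity of the ends of a bar described by a single scalar, from which a second stress can be built. Likewise, only in the plane do the rotations about a point form a one-dimensional space, so that deleting one edge from a circuit leaves just the motion we need. This agrees with the distinction between Assur and strongly Assur graphs in 3-space found in~\cite{SSjW}.

We have treated only the characterization. For the decomposition of linkages into Assur graphs, and for the generation of all Assur graphs, we refer to~\cite{SSW,SSjW}.

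\end{document}
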